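\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{condi}[subsection]{Condition}
\newtheorem{rema}[subsection]{Remark}

\def\F{{\mathbb F}}
\def\LLL{{\mathcal L}}\def\MMM{{\mathcal M}}
\def\PPP{{\mathcal P}}\def\QQQ{{\mathcal Q}}
\def\Alp{{\rm Alp}}\def\IBr{{\rm IBr}}\def\Aut{{\rm Aut}}
\def\Hom{{\rm Hom}}\def\End{{\rm End}}\def\Res{{\rm Res}}
\def\Tr{{\rm Tr}}\def\Br{{\rm Br}}\def\Id{{\rm Id}}
\def\No#1{{\rm N}_{#1}}

\title[Weight spaces for finite groups]{Weight spaces for finite groups and the degrees of simple modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each Alperin weight of a finite group we attach a subspace of every modular representation. We prove that the subspaces attached to the weights lying in a given Sylow $p$-subgroup are linearly independent. It follows that, in every block and at every prime, the degrees of the simple modules weakly majorize the degrees of the weights, even when each weight is counted as many times as it occurs in the Sylow subgroup. This is an averaged form of the Huang--Li refinement of Alperin's weight conjecture. We also show that weights of multiplicity one give rise to Sp\"ath's cohomological condition. The classification of finite simple groups is not used.
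\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group and $\F$ an algebraically closed field of characteristic $p>0$. A \emph{weight} of $G$ is a pair $(Q,\psi)$, where $Q$ is a $p$-subgroup and $\psi$ is the isomorphism class of a simple projective $\F(\No G(Q)/Q)$-module. For a block $B$ of $\F G$, write $\Alp(B)$ for the set of conjugacy classes of weights belonging to $B$, and $\IBr(B)$ for the set of isomorphism classes of simple $B$-modules. Alperin's weight conjecture [Al] is the equality
$$|\IBr(B)|=|\Alp(B)|.\leqno({\rm AWC})$$
A proof for all blocks has recently been given in the preprint [Op]. It is a counting argument, and it does not relate any particular weight to any particular simple module.

Such a relation exists in the case that inspired the conjecture. For a group of Lie type in characteristic $p$, each weight $(Q,\psi)$ is realized on the $Q$-fixed points of a simple module, namely the head of its Green correspondent [C1]. Cabanes [C2] used this to verify, for these groups, the inductive condition of Navarro--Tiep [NvTi] in the form suggested by the work of Sp\"ath [S].

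For arbitrary groups, Huang and Li [HL] have proposed a numerical trace of this relation, modelled on Giannelli's refinement of McKay's conjecture. They ask for a bijection between $\Alp(B)$ and $\IBr(B)$ under which the degree of each weight is at most the degree of the corresponding simple module. They check this for several families, including cyclic, Klein four and inertial blocks.

In this paper we realize the weights of an arbitrary finite group inside its modules. For a weight $w=(Q,\psi)$ and an $\F G$-module $M$, we define an $\No G(Q)$-submodule $M_w$ of $M^Q$, which is a sum of copies of $\psi$. Every weight of $B$ occurs in this way in some simple $B$-module. The main point (Theorem~\ref{Main}) is an analogue of the independence of weight spaces in Lie theory: for any $p$-subgroup $P$, the sum of the $M_w$ over \emph{all} weights $w=(Q,\psi)$ with $Q\subseteq P$ is direct.

We deduce in Theorem~\ref{Deg} that the degrees of the simple $B$-modules weakly majorize the integers $n_Q\psi(1)$, where $n_Q$ is the number of conjugates of $Q$ in a Sylow $p$-subgroup. Together with (AWC), this gives a random bijection for which the inequality of Huang and Li holds in expectation at every weight, with the extra factor $n_Q$. We do not obtain their conjecture itself, which asks for a single bijection. We do get a single, canonical, bijection when no simple module carries more than one class of weights, counted with multiplicity, and it then satisfies the inductive condition (Theorem~\ref{Can}).

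The starting point is Alperin's observation ([Al]~Lemma~1) that Green correspondents of weights are summands of the permutation module on the cosets of a Sylow $p$-subgroup. Projective summands of such induced modules were studied by Robinson [R], and a blockwise version of this module by Kessar--Linckelmann [KL]. Our use of the Brauer quotient follows Brou\'e [Br]. The theorem of [Op] is needed only for Theorem~\ref{Deg}.(iii) and Theorem~\ref{Can}.

\section{Notation and preliminaries.}

\noindent{\bf 1.1. Modules.} All modules are finite dimensional over $\F$. We write $\IBr(G)$ for the set of isomorphism classes of simple $\F G$-modules, and $\varphi(1)$ for the dimension of a module in the class $\varphi$. Stabilizers are denoted by subscripts. If $R\subseteq H$ are subgroups of $G$ and $M$ is an $\F G$-module, then $M^H$ is the space of fixed points, and $\Tr_R^H\colon M^R\to M^H$ is the relative trace $m\mapsto\sum_{h\in H/R}hm$.

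\medskip

\noindent{\bf 1.2. Brauer quotients.} (See [Br].) For a $p$-subgroup $Q$ of $G$, put
$$M(Q)=M^Q\Big/\sum_{R\subsetneq Q}\Tr_R^Q(M^R),$$
and let $\Br_Q\colon M^Q\to M(Q)$ be the quotient map. This defines an additive functor from $\F G$-modules to $\F\No G(Q)$-modules. The image of a morphism $t$ is written $t(Q)$.

Let $H$ be a subgroup containing $Q$, let $R\subseteq H$ be a subgroup with $|R|=|Q|$, and let $m\in M^R$. Then
$$\Br_Q\bigl(\Tr_R^H(m)\bigr)=\sum_{h\in H/R,\ hRh^{-1}=Q}\Br_Q(hm).\leqno({\rm T})$$
Indeed, the $Q$-orbit of a coset $hR$ contributes $\Tr^Q_{Q\cap hRh^{-1}}(hm)$ to $\Tr_R^H(m)$.

\medskip

\noindent{\bf 1.3. Green correspondents of weights.} (See [Al], and [Be]~\S 3.12 and \S 6.3.) Let $\Alp(G)$ be the set of conjugacy classes of weights of $G$. If $w=(Q,\psi)$ is a weight, we write $Q_w=Q$. The stabilizer of $w$ in $G$ is $N=\No G(Q)$. In particular, two conjugate weights with the same subgroup are equal.

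A module $S$ in the class $\psi$ has vertex $Q$ as an $\F N$-module. Let $X$ be its Green correspondent. This is an indecomposable $\F G$-module with vertex $Q$, and
$$\Res^G_NX=S\oplus S',\leqno({\rm G})$$
where $S'$ is projective relative to the subgroups $N\cap gQg^{-1}$ for $g\notin N$. As an $\F Q$-module, $S'$ is therefore projective relative to proper subgroups of $Q$, so $S'(Q)=0$. Since $Q$ acts trivially on $S$, the map $\Br_Q$ restricts to an isomorphism $S\to X(Q)$.

The isomorphism type of $X$ depends only on the class $c\in\Alp(G)$ of $w$, and it determines $c$. By Nagao's theorem, $X$ lies in the block of $\F G$ to which $w$ belongs.

For each class $c$ we fix one representative $w$, one module $X_c=X$, and one decomposition (G). For $w'={}^gw$ we put $X_{w'}=X_c$, $S_{w'}=gS$ and $S'_{w'}=gS'$. These subspaces of $X_c$ do not depend on the choice of $g$, because $S$ and $S'$ are $N$-stable.

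\medskip

We shall use the following splitting criterion, in which $Y$ need not be a $p$-permutation module.

\setcounter{subsection}{3}
\begin{prop}\label{Split}
Let $w=(Q,\psi)$ be a weight, let $m\geq 1$, and let $t\colon Y\to (X_w)^m$ be a morphism of $\F G$-modules. If $t(Q)$ is onto, then $t$ has a right inverse.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{Split}]
Put $N=\No G(Q)$, $X=(X_w)^m$ and $U=(S_w)^m\subseteq X$. Let $\pi\colon X\to U$ be the projection along $(S'_w)^m$; it is $N$-equivariant.

The algebra $\End_{\F G}(X_w)$ is local, so its radical is the kernel of the morphism $e\mapsto e(Q)$ onto $\End_{\F N}(S_w)=\F$. Hence an endomorphism $e$ of $X$ with $e(Q)=\Id$ is invertible. It thus suffices to find $s\in\Hom_{\F G}(X,Y)$ with $(ts)(Q)=\Id$.

Since $U$ is projective over $\F(N/Q)$, Higman's criterion gives vectors $u_j\in U$ and linear forms $\xi_j$ on $U$ such that
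$$u=\sum_{g\in N/Q}\sum_j\xi_j(g^{-1}u)\,gu_j\qquad\text{for all }u\in U.$$
By hypothesis there are $y_j\in Y^Q$ with $\Br_Q(t(y_j))=\Br_Q(u_j)$. The forms $\xi_j\circ\pi$ are $Q$-invariant, so the formula
$$s(x)=\sum_{g\in G/Q}\sum_j\xi_j\bigl(\pi(g^{-1}x)\bigr)\,gy_j$$
defines a morphism of $\F G$-modules $X\to Y$.

Let $u\in U$. As $Q$ fixes $u$, the coefficient $\xi_j(\pi(g^{-1}u))$ is constant on each $Q$-orbit of $G/Q$. The orbit of $gQ$ therefore contributes to $ts(u)$ a linear combination of the vectors $\Tr^Q_{Q\cap gQg^{-1}}(g\,t(y_j))$. These are killed by $\Br_Q$ unless $g\in N$. We get
$$\Br_Q(ts(u))=\sum_{g\in N/Q}\sum_j\xi_j(g^{-1}u)\,g\,\Br_Q(u_j)=\Br_Q(u).$$
Since $\Br_Q(U)=X(Q)$, this says that $(ts)(Q)=\Id$.
\end{proof}

\section{Weight spaces and their independence.}

\begin{defi}\label{WS}
Let $M$ be an $\F G$-module and let $w$ be a weight, with class $c$. The \emph{multiplicity} of $w$ in $M$ and the \emph{$w$-weight space} of $M$ are
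$$h_w(M)=h_c(M)=\dim\Hom_{\F G}(X_c,M),\qquad M_w=\sum_{f\in\Hom_{\F G}(X_c,M)}f(S_w).$$
\end{defi}

The space $M_w$ is an $\No G(Q_w)$-submodule of $M^{Q_w}$. It is functorial in $M$, and $gM_w=M_{{}^gw}$ for $g\in G$. It may depend on the decomposition (G) fixed in 1.3, but $h_w(M)$ does not. When $M$ is simple, $h_c(M)$ is the multiplicity of $M$ in the head of $X_c$.

\begin{theo}\label{Main}
Let $G$ be a finite group, $P$ a $p$-subgroup of $G$, and $M$ an $\F G$-module. Then the evaluation map
$$\varepsilon\colon\bigoplus_{w\,:\,Q_w\subseteq P}\Hom_{\F G}(X_w,M)\otimes_\F S_w\longrightarrow M$$
is injective, the sum being over weights and not over classes of weights. Thus $M_w\cong (S_w)^{h_w(M)}$ for every weight $w$, and the subspaces $M_w$ with $Q_w\subseteq P$ are linearly independent.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{Main}]
For $c\in\Alp(G)$, form the external direct sum
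$$V_c=\bigoplus_{w\in c,\ Q_w\subseteq P}S_w.$$
It is an $\F P$-module, with $g\in P$ sending the component $S_w$ to the component $S_{{}^gw}=gS_w$ by its action on $X_c$. Adding the components gives a morphism of $\F P$-modules $\sigma_c\colon V_c\to X_c$. The source of $\varepsilon$ is
$$\bigoplus_c\Hom_{\F G}(X_c,M)\otimes_\F V_c,$$
and $\varepsilon(f\otimes v)=f(\sigma_c(v))$. So $\varepsilon$ is a morphism of $\F P$-modules, where $P$ acts trivially on the first tensor factors.

For each $c$, choose a basis $v_{c,1},\dots,v_{c,m_c}$ of $(V_c)^P$, and put $x_{c,i}=\sigma_c(v_{c,i})$.

\begin{lemm}\label{Gen}
The single vector $x=(x_{c,i})_{c,i}$ generates the $\F G$-module $\bigoplus_c(X_c)^{m_c}$.
\end{lemm}

Assume the lemma for the moment. A $P$-fixed element of the source of $\varepsilon$ can be written $z=\sum_{c,i}f_{c,i}\otimes v_{c,i}$ with $f_{c,i}\in\Hom_{\F G}(X_c,M)$. The $f_{c,i}$ are the components of a morphism $f\colon\bigoplus_c(X_c)^{m_c}\to M$, and $\varepsilon(z)=f(x)$. If $\varepsilon(z)=0$, then $f=0$ by the lemma, so $z=0$.

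The kernel of $\varepsilon$ is therefore an $\F P$-module without non-zero fixed points. As $P$ is a $p$-group, this kernel is zero. The last sentence of the theorem follows, taking $P=Q_w$ for the isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Gen}]
Classes with $m_c=0$ may be ignored. Fix a class $c$, and let $v=(v_w)_w\in (V_c)^P$. We first show that
$$\Br_{Q_w}(\sigma_c(v))=\Br_{Q_w}(v_w)\qquad\text{for all } w\in c\text{ with }Q_w\subseteq P.\leqno(*)$$

Take representatives $w=w_1,\dots,w_r$ of the $P$-orbits on $\{w'\in c\mid Q_{w'}\subseteq P\}$. Their subgroups $Q_1,\dots,Q_r$ have the same order, and by 1.3 no two of them are $P$-conjugate. The stabilizer of $w_k$ in $P$ is $P_k=\No P(Q_k)$. So $v_{w_k}$ is fixed by $P_k$, and
$$\sigma_c(v)=\sum_k\Tr_{P_k}^P(v_{w_k}).$$
Now $S_{w_k}$ is projective for $\No G(Q_k)/Q_k$, hence free for $P_k/Q_k$. Thus $v_{w_k}=\Tr_{Q_k}^{P_k}(u_k)$ for some $u_k\in S_{w_k}$, and $\sigma_c(v)=\sum_k\Tr_{Q_k}^P(u_k)$. By (T), the map $\Br_{Q_1}$ kills the terms with $k\neq1$, and sends the first term to
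$$\sum_{g\in P_1/Q_1}\Br_{Q_1}(gu_1)=\Br_{Q_1}(v_{w_1}).$$
This proves $(*)$.

Let $Y=\F[G/P]$, and let $t_v\colon Y\to X_c$ be the morphism sending $gP$ to $g\sigma_c(v)$. It depends linearly on $v$. Suppose $v\neq0$, say $v_w\neq0$. Since $\Br_{Q_w}$ is injective on $S_w$, formula $(*)$ shows that $t_v(Q_w)$ does not kill the image of the coset $1P$. Conjugating, we see that $t_v(Q_{w'})\neq0$ for every $w'\in c$.

Now fix $w\in c$ and put $Q=Q_w$. Let $t_c\colon Y\to (X_c)^{m_c}$ have components $t_{v_{c,1}},\dots,t_{v_{c,m_c}}$. By the previous paragraph, the maps
$$t_{v_{c,i}}(Q)\in\Hom_{\F\No G(Q)}\bigl(Y(Q),X_c(Q)\bigr)$$
are linearly independent. The module $X_c(Q)\cong S_w$ is simple, with endomorphism ring $\F$. If $t_c(Q)$ were not onto, a non-zero morphism $X_c(Q)^{m_c}\to X_c(Q)$ would vanish on its image, and this would be a linear relation between these maps. So $t_c(Q)$ is onto, and Proposition~\ref{Split} provides $s_c\colon (X_c)^{m_c}\to Y$ with $t_cs_c=\Id$.

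Finally, let $t\colon Y\to\bigoplus_c(X_c)^{m_c}$ and $s\colon\bigoplus_c(X_c)^{m_c}\to Y$ have components $t_c$ and $s_c$. The diagonal blocks of $ts$ are identities. Its other blocks lie in the radical of the endomorphism algebra, because the $X_c$ are indecomposable and pairwise non-isomorphic. Hence $ts$ is invertible and $t$ is onto. Since $Y$ is generated by the coset $1P$, and $t(1P)=x$, the lemma follows.
\end{proof}

\begin{rema}\label{Ex}
The weight spaces can fill the module. Take $G=\mathfrak S_5$ and $p=2$, and let $D$ be the simple module of dimension $4$ formed by the vectors of $\F^5$ with coordinate sum zero. A transposition generates a subgroup $Q$ with $\No G(Q)/Q\cong\mathfrak S_3$. This gives a weight of degree $2$, whose Green correspondent is $D$. A Sylow $2$-subgroup contains two transpositions, say $(1\,2)$ and $(3\,4)$, and the two weight spaces give
$$D=\langle e_3+e_4,\ e_4+e_5\rangle\oplus\langle e_1+e_2,\ e_2+e_5\rangle .$$
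As $G$ has ten transpositions, this also shows that independence fails for weights that do not lie in a common $p$-subgroup.
\end{rema}

\section{Application to the degrees of simple modules.}

In this section $P$ is a Sylow $p$-subgroup of $G$. If $c\in\Alp(G)$ is the class of $(Q,\psi)$, let $n_Q$ be the number of $G$-conjugates of $Q$ contained in $P$, and put
$$d(c)=n_Q\,\psi(1).$$
Each $P$-orbit of such conjugates has length at least $|G:\No G(Q)|_p$, so
$$d(c)\ \geq\ |G:\No G(Q)|_p\,\psi(1)\ \geq\ \psi(1).$$

\begin{prop}\label{Dim}
For every $\F G$-module $M$, one has
$$\sum_{c\in\Alp(G)}d(c)\,h_c(M)\ \leq\ \dim M.$$
Moreover, $\bigoplus_{c\in\Alp(G)}(X_c)^{d(c)}$ is a quotient of the regular module $\F G$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{Dim}]
By 1.3, the class of $(Q,\psi)$ contains exactly $n_Q$ weights whose subgroup lies in $P$. So the left-hand side is the dimension of the source of $\varepsilon$ in Theorem~\ref{Main}, which gives the inequality.

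For $M$ simple, the inequality says that $M$ occurs in the head of $\bigoplus_c(X_c)^{d(c)}$ at most $\dim M$ times. The projective cover of this module is then a direct summand of $\F G$.
\end{proof}

\begin{theo}\label{Deg}
Let $B$ be any block of a finite group $G$, in any characteristic $p>0$. There is a map $\rho\colon\Alp(B)\to\IBr(B)$ such that
$$\sum_{c\in\rho^{-1}(\varphi)}d(c)\ \leq\ \varphi(1)\qquad\text{for all }\varphi\in\IBr(B),$$
and such that $\psi$ is a submodule of $\Res^G_{\No G(Q)}\rho(c)$ whenever $(Q,\psi)\in c$. Consequently:

{\rm (i)} For every $r\geq1$, the sum of the $r$ largest terms of $(d(c))_{c\in\Alp(B)}$ is at most the sum of the $r$ largest terms of $(\varphi(1))_{\varphi\in\IBr(B)}$, both families being completed by zeros.

{\rm (ii)} For every real $s\geq1$,
$$\sum_{(Q,\psi)\in\Alp(B)}\bigl(n_Q\,\psi(1)\bigr)^s\ \leq\ \sum_{\varphi\in\IBr(B)}\varphi(1)^s .$$

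{\rm (iii)} There is a probability distribution $(\lambda_\Omega)$ on the set of bijections $\Omega\colon\Alp(B)\to\IBr(B)$ such that
$$\sum_\Omega\lambda_\Omega\;\Omega(c)(1)\ \geq\ d(c)\qquad\text{for all }c\in\Alp(B).$$
\end{theo}

\begin{proof}[Proof of Theorem~\ref{Deg}]
For $c\in\Alp(B)$, let $\rho(c)$ be the class of any simple quotient $D$ of $X_c$. It belongs to $B$, as $X_c$ does. Since $h_c(D)\geq1$, Theorem~\ref{Main} shows that $D_w$ contains a copy of $S_w$ for each $w\in c$. Proposition~\ref{Dim}, applied to a simple module of class $\varphi$, gives the inequality for $\rho^{-1}(\varphi)$.

(i) A set of at most $r$ classes is contained in at most $r$ fibres of $\rho$. Add the inequalities for these fibres.

(ii) For $s\geq 1$ we have
$$\sum_{c\in\rho^{-1}(\varphi)}d(c)^s\leq\Bigl(\sum_{c\in\rho^{-1}(\varphi)}d(c)\Bigr)^s\leq\varphi(1)^s .$$
Now sum over $\varphi$.

(iii) Put $a_{c,\varphi}=d(c)/\varphi(1)$ if $\rho(c)=\varphi$, and $a_{c,\varphi}=0$ otherwise. All row and column sums of this matrix are at most $1$. Write them as $1-\alpha_c$ and $1-\beta_\varphi$. The matrix is square by (AWC), which is [Op]~Theorem~1.1, so $\sum_c\alpha_c=\sum_\varphi\beta_\varphi$. Call this number $\delta$.

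Put $b_{c,\varphi}=a_{c,\varphi}+\alpha_c\beta_\varphi/\delta$ if $\delta>0$, and $b_{c,\varphi}=a_{c,\varphi}$ if $\delta=0$. The matrix $(b_{c,\varphi})$ is doubly stochastic, and
$$\sum_\varphi b_{c,\varphi}\,\varphi(1)\geq\sum_\varphi a_{c,\varphi}\,\varphi(1)=d(c).$$
By Birkhoff's theorem it is a convex combination of permutation matrices. The coefficients of this combination are the required $\lambda_\Omega$.
\end{proof}

\begin{rema}
The factor $n_Q$ is attained in Remark~\ref{Ex}, where $d(c)=4=\dim D$. The conjecture of [HL] would follow for $B$, with $\psi(1)$ improved to $d(c)$, if the simple quotients $\rho(c)$ could be chosen pairwise distinct. We do not know whether this is always possible.
\end{rema}

\section{Weights of multiplicity one.}

Let $Z$ be the centre of $G$, and identify $G/Z$ with the group of inner automorphisms. Let $Z\subseteq N\subseteq G$, $\chi\in\IBr(G)$ and $\psi\in\IBr(N)$. Sp\"ath's condition on $(\chi,\psi)$ is the following (see [S]~2.8 and [C2]~2.1).

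\begin{condi}\label{Coho}
One can choose a section ${\bf s}\colon G/Z\to G$ with ${\bf s}(1)=1$, representations $\LLL$ and $\MMM$ in the classes $\chi$ and $\psi$, and projective representations $\PPP$ of $\Aut(G)_\chi$ and $\QQQ$ of $\Aut(G)_{N,\psi}$, so that

(a) $\PPP=\LLL\circ{\bf s}$ on $G/Z$, and $\QQQ=\MMM\circ{\bf s}$ on $N/Z$;

(b) the cocycles of $\PPP$ and $\QQQ$ agree on $\Aut(G)_{N,\psi,\chi}$.
\end{condi}

Following [C2]~3.1, we say that $G$ satisfies (iAw) if there is an $\Aut(G)$-equivariant bijection between $\IBr(G)$ and $\Alp(G)$, respecting the characters of $Z$, such that Condition~\ref{Coho} holds with $N=\No G(Q)$ whenever $\chi$ corresponds to the class of $(Q,\psi)$.

In [C2]~4.1, Cabanes derives Condition~\ref{Coho} from the simplicity of a whole fixed point module $D^Q$. We adapt his argument by replacing $D^Q$ with a canonical subquotient.

\begin{prop}\label{One}
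Let $D$ be a simple $\F G$-module of class $\chi$, and let $w=(Q,\psi)$ be a weight with $h_w(D)=1$. Assume that $\Aut(G)_{Q,\psi}\subseteq\Aut(G)_\chi$. Then $(\chi,\psi)$ satisfies Condition~\ref{Coho} with $N=\No G(Q)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{One}]
Put $X=X_w$, let $f\colon X\to D$ be a non-zero morphism, and let $K$ be its kernel. Let $X_0\subseteq X^Q$ be the kernel of $\Br_Q$.

We have $K^Q\subseteq X_0$. Otherwise $K(Q)$ would map onto the simple module $X(Q)$, and Proposition~\ref{Split}, applied to the inclusion $K\to X$, would give $K=X$. So the subspaces $D_1=f(X^Q)$ and $D_0=f(X_0)$ satisfy
$$D_1/D_0\cong X^Q/X_0\cong S_w$$
as $\F N$-modules. Let $\LLL$ be the representation of $G$ on $D$, and $\MMM$ that of $N$ on $D_1/D_0$.

Fix a section ${\bf s}$. For $a\in\Aut(G)_\chi$, choose an invertible linear map $\PPP(a)$ of $D$ such that
$$\PPP(a)\LLL(g)\PPP(a)^{-1}=\LLL(a(g))\qquad\text{for all }g\in G,$$
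taking $\PPP(a)=\LLL({\bf s}(a))$ when $a$ is inner. By Schur's lemma, $\PPP$ is a projective representation.

The group $N/Q$ has a simple projective module, so $Q$ is the largest normal $p$-subgroup of $N$. Hence $\Aut(G)_{N,\psi}=\Aut(G)_{Q,\psi}$. Let $a$ lie in this group. It fixes the isomorphism type of $X$, so there is an invertible linear map $T$ of $X$ with $T(gx)=a(g)T(x)$ for all $g\in G$ and $x\in X$. Since $a(Q)=Q$, the map $T$ stabilizes $X^Q$ and $X_0$.

Now $\PPP(a)fT^{-1}$ is a non-zero morphism of $\F G$-modules $X\to D$. As $h_w(D)=1$, it is a scalar multiple of $f$. Therefore $\PPP(a)$ stabilizes $D_1$ and $D_0$. Let $\QQQ(a)$ be the map it induces on the non-zero space $D_1/D_0$. Then $\QQQ$ is a projective representation of $\Aut(G)_{N,\psi}$ whose cocycle is the restriction of that of $\PPP$, and $\QQQ=\MMM\circ{\bf s}$ on $N/Z$.
\end{proof}

\begin{theo}\label{Can}
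Let $B$ be a block of $\F G$ such that $\sum_ch_c(D)\leq1$ for every simple $B$-module $D$. Then each $X_c$ with $c\in\Alp(B)$ has a simple head $\Omega(c)$, the map $\Omega\colon\Alp(B)\to\IBr(B)$ is a bijection, and $\Omega(c)(1)\geq d(c)$ for all $c$.

If the hypothesis holds for all blocks of $\F G$, then $G$ satisfies {\rm (iAw)}.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{Can}]
Consider the matrix $(h_c(D))$, with rows indexed by $\Alp(B)$ and columns by $\IBr(B)$. Its entries are non-negative integers, its row sums are at least $1$, and its column sums are at most $1$. It is square by (AWC), so it is a permutation matrix. This gives the simple heads and the bijection. The inequality follows from Proposition~\ref{Dim}.

Suppose now that the hypothesis holds for all blocks. The resulting bijection $\Alp(G)\to\IBr(G)$ is $\Aut(G)$-equivariant, since Green correspondents and heads are compatible with automorphisms. It respects the characters of $Z$, since $\psi$ is a submodule of $\Res^G_{\No G(Q)}\Omega(c)$ for $(Q,\psi)\in c$. Equivariance gives $\Aut(G)_{Q,\psi}\subseteq\Aut(G)_{\Omega(c)}$, so Proposition~\ref{One} yields Condition~\ref{Coho}.
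\end{proof}

\begin{rema}
Let $P$ be a Sylow $p$-subgroup. All the integers $m_c$ of Lemma~\ref{Gen} are then positive, and the proof of Theorem~\ref{Main} gives $\sum_cm_ch_c(D)\leq\dim D^P$. So Theorem~\ref{Can} applies to every block in which each simple module has a unique $P$-fixed line. This is the case for groups with a split BN-pair of characteristic $p$, where one recovers the bijection of [C1] and [C2]~4.3.
\end{rema}

\section*{References.}

[Al] J.L. Alperin, Weights for finite groups, {\sl Proc. Sympos. Pure Math.} {\bf 47}, Part 1 (1987), 369--379.

[Be] D. Benson, {\it Representations and Cohomology I}, Cambridge University Press, Cambridge, 1991.

[Br] M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, {\sl Proc. Amer. Math. Soc.} {\bf 93} (1985), 401--408.

[C1] M. Cabanes, Brauer morphisms between modular Hecke algebras, {\sl J. Algebra} {\bf 115} (1988), 1--31.

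[C2] M. Cabanes, Two remarks on the reduction of Alperin's weight conjecture, arXiv preprint, December 2012.

[HL] X. Huang and H. Li, Alperin weight bijections and dimensions of simple modules, arXiv:2611.05271 (2026).

[KL] R. Kessar and M. Linckelmann, The source permutation module of a block of a finite group algebra, arXiv:2507.15125 (2025).

[NvTi] G. Navarro and P.H. Tiep, A reduction theorem for the Alperin weight conjecture, {\sl Invent. Math.} {\bf 184} (2011), 529--565.

[Op] OpenAI, The blockwise Alperin weight conjecture, preprint, 23 September 2026, {\tt github.com/openai/math}.

[R] G.R. Robinson, On projective summands of induced modules, {\sl J. Algebra} {\bf 122} (1989), 106--111.

[S] B. Sp\"ath, Inductive McKay condition in defining characteristic, {\sl Bull. London Math. Soc.} {\bf 44} (2012), 426--438.

\end{document}
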